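\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{A Sharp Criterion for Big and Nef Tautological Bundles\\ over the Hilbert Scheme of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a rank $r$ vector bundle on a smooth projective surface, and let $k\geq 2$. We show that if the tautological bundle $F^{[k]}$ over the Hilbert scheme of $k$ points is nef and $h^0(F)\geq (r+2)k$, then $F^{[k]}$ is big, apart from an explicit list of exceptions on the plane and the quadric. When $F$ is $(k-1)$-very ample, the inequality is also necessary. This extends Oprea's criterion for $K3$ surfaces to all surfaces, removes its hypothesis on the Mukai vector, and proves a stronger form of his conjecture for Enriques surfaces. The proof rests on a formula for the dimensions of the secant varieties of an arbitrary scroll over a surface.
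\end{abstract}

\section{Introduction}

Let $X$ be a smooth connected projective surface over $\mathbb C$. A vector bundle $F$ of rank $r\geq 1$ on $X$ determines a tautological bundle $F^{[k]}$ of rank $rk$ on the Hilbert scheme $X^{[k]}$, whose fiber at a subscheme $Z$ is $H^0(F|_Z)$. We write
\[
P=\PP\big(F^{[k]}\big),\qquad \xi=\OO_P(1),\qquad \dim P=(r+2)k-1,
\]
where $\PP$ parametrizes one-dimensional quotients. The bundle $F^{[k]}$ is called nef, or big, if $\xi$ is. The standard source of nefness is $(k-1)$-very ampleness of $F$, that is, the surjectivity of $H^0(F)\to H^0(F|_Z)$ for every $Z$ of length $k$. In that case $F^{[k]}$ is globally generated.

The question of when $F^{[k]}$ is big and nef was taken up by Bini, Boissi\`ere and Flamini \cite{BBF} for $K3$ surfaces and $k=2,3$. Oprea \cite{O} treated all $k$ by estimating the Segre integrals computed in \cite{MOP}. When $K_X$ is numerically trivial, put
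\[
v=\operatorname{ch}(F)\sqrt{\operatorname{Td}(X)},\qquad \delta=\tfrac12\big(\chi(\OO_X)+\langle v,v\rangle\big),
\]
with $\langle v,v\rangle=\int_X v_2^2-2v_0v_4$ the Mukai pairing. For $(k-1)$-very ample $F$, Theorems 2.1, 3.1, 3.6 and 4.4 of \cite{O} show that $F^{[k]}$ is big and nef in the following cases:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $X$ is $K3$, abelian or bielliptic, $\chi(F)\geq (r+2)k$ and $\delta\geq 0$;
\item[$(b)$] $X$ is Enriques, $r$ is odd, $\chi(F)\geq 2(r+1)k$ and $\delta\geq 0$;
\item[$(c)$] $X$ is minimal of general type, $r=1$, $\chi(F)\geq 3k$ and $F.K_X\geq 2K_X^2+k+1$.
\end{itemize}
Conjecture 3.7 of \cite{O} predicts that in $(b)$ the conditions $\chi(F)\geq \big(\frac{5r}{4}+2\big)k$ and $\delta\geq 0$ suffice, in every rank.

\subsection{Results}

We give a single criterion for all surfaces and all ranks. Call the triple $(X,F,k)$ \emph{exceptional} if it appears in the following table.
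\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c}
X & F & k\\ \hline
\PP^2 & \OO(1)^{\oplus r},\quad r\geq 3 & 2\\
\PP^2 & \OO(2)\oplus \OO(1)^{\oplus (r-1)},\quad r\geq 1 & 2\\
\PP^2 & T_{\PP^2}\oplus \OO(1)^{\oplus (r-2)},\quad r\geq 2 & 2\\
\PP^1\times \PP^1 & \OO(2,2) & 3\\
\PP^2 & \OO(4) & 5
\end{array}
\]

\begin{Theorem}\label{main}
Let $k\geq 2$, and assume that $(X,F,k)$ is not exceptional.
\begin{itemize}\itemsep=0pt
\item[$(i)$] If $F^{[k]}$ is nef and $h^0(F)\geq (r+2)k$, then $F^{[k]}$ is big.
\item[$(ii)$] If $F$ is $(k-1)$-very ample, then $\xi$ has Iitaka dimension $\min\{h^0(F),(r+2)k\}-1$. In particular,
\[
F^{[k]}\ \text{is big and nef}\iff h^0(F)\geq (r+2)k.
\]
\end{itemize}
For each exceptional triple, $F$ is $(k-1)$-very ample and $F^{[k]}$ is not big.
\end{Theorem}

Part $(i)$ assumes only nefness, which cannot be omitted (Example \ref{notnef}). We do not attempt to decide when $F^{[k]}$ is nef. The case $k=1$ is settled in Corollary \ref{kone}.

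The proof uses no formula for Segre integrals over $X^{[k]}$. Instead, we study the $k$-th secant variety of the image of $\PP(F)\dashrightarrow \PP(H^0(F))$. Let $\Sigma\subset H^0(F)^\vee$ be the affine cone over it. The following result requires no positivity.

\begin{Theorem}\label{formula}
For every vector bundle $F$ on $X$, every $k\geq 1$, and a general $Z\in X^{[k]}$,
\[
\codim \Sigma=\max\Big\{0,\ \ h^0(F\otimes I_Z)-2k,\ \ \max_{C\supset Z}h^0(F(-C))-k\Big\},
\]
where $C$ runs over the effective divisors containing $Z$.
\end{Theorem}

In rank one, Theorem \ref{formula} is a form of Terracini's classification of defective surfaces \cite{T}, reproved by Chiantini and Ciliberto \cite{CC1}, and the three exceptional line bundles are classical. Our use of contact loci and tangential projections follows the ideas of \cite{CC1}. Defective threefolds are classified in \cite{CC2}, and defective fourfolds, for $k=2$, in \cite{CCR}. In arbitrary rank, Sierra \cite{Si} showed that $\PP^2\times \PP^{r-1}$ is the only smooth scroll over a surface whose variety of secant lines has defect two and does not fill the ambient space. To our knowledge, the statements above are new for arbitrary $r$ and $k$.

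\subsection{Applications}

For $K$-trivial surfaces and $k\geq 2$, Theorem \ref{main} shows that a nef $F^{[k]}$ is big as soon as $\chi(F)\geq (r+2)k$, with no condition on $\delta$ or on the parity of $r$; see Theorem \ref{ktriv}. In particular, Oprea's conjecture holds, and the factor $\frac54$ can be replaced by $1$. This cannot be seen from the sign of the Segre formula alone, which takes negative values within the conjectured range (Remark \ref{negative}). The criterion $(c)$ is improved in Corollary \ref{gentype}.

As explained in \cite[Section 1.2]{O}, whenever $F^{[k]}$ is big and nef, Demailly's vanishing theorem yields
\[
H^i\big(X^{[k]},\ \omega_{X^{[k]}}\otimes \sym^{m_1}F^{[k]}\otimes\dots\otimes \sym^{m_h}F^{[k]}\otimes \big(\det F^{[k]}\big)^{\otimes h}\big)=0
\]
for $i,h>0$ and $m_1,\dots,m_h\geq 0$. This now applies throughout the range of Theorem \ref{main}$(i)$.

\subsection{Plan of the paper}

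In Section \ref{secsec} we show that a secant defect is always caused by a curve through $k$ general points, and we deduce Theorem \ref{formula}. In Section \ref{secmain} we use this curve to prove Theorem \ref{main}. Section \ref{secktriv} deals with $K$-trivial surfaces, and Section \ref{secother} with other geometries and with the sharpness of the hypotheses.

\section{Secant varieties of scrolls}\label{secsec}

In this section $F$ and $k\geq 1$ are arbitrary. Set $V=H^0(F)$. For a subspace $V'\subset V$ and a subscheme $Z\subset X$, let $V'(-Z)$ denote the sections in $V'$ which vanish on $Z$. A section $s$ vanishing at $x$ has a derivative $ds_x\in F_x\otimes \Omega_x$. We trivialize line bundles at finitely many points without further comment.

\subsection{Preliminaries}

Let $\Theta$ be the smooth irreducible variety of tuples
\[
\theta=(y_1,\dots,y_k),\qquad y_i=(x_i,\lambda_i),\qquad \lambda_i\in F_{x_i}^\vee,
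\]
where $x_1,\dots,x_k\in X$ are distinct, and write $Z=\{x_1,\dots,x_k\}$. Each $s\in V$ defines a function $f_s(\theta)=\sum_i\lambda_i(s(x_i))$ on $\Theta$. Together these functions give a map $\Phi\colon \Theta\to V^\vee$, and $\Sigma$ is the closure of its image. Define
\[
\tau_\theta\colon\ V(-Z)\to \bigoplus_{i}\Omega_{x_i},\qquad s\mapsto \big(\lambda_i(ds_{x_i})\big)_i,\qquad U_\theta=\ker\tau_\theta .
\]
The differential of $f_s$ at $\theta$ vanishes along the fiber of $\Theta\to X^k$ exactly when $s\in V(-Z)$, and it is then the pullback of $\tau_\theta(s)$. This gives Terracini's lemma in the following form.

\begin{Lemma}\label{terracini}
The annihilator of the image of $d\Phi_\theta$ is $U_\theta$. The image of $\ker d\Phi_\theta$ in $\bigoplus_i T_{x_i}X$ is the annihilator of the image of $\tau_\theta$. In particular, $\codim\Sigma=\dim U_\theta$ for general $\theta$.
\end{Lemma}

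A subspace $V'\subset V$ defines a rational map from $X$ to a Grassmannian,
\[
\gamma_{V'}\colon\ x\mapsto V'(-x).
\]
At a general point $x$, its differential sends a tangent vector $u$ to the homomorphism
\begin{equation}\label{dgamma}
V'(-x)\to V'/V'(-x)\subset F_x,\qquad s\mapsto -ds_x(u).
\end{equation}
If $\gamma_{V'}$ is constant, then $V'(-x)=0$ for general $x$, because a nonzero section cannot vanish on a dense set.

By a \emph{pencil} we mean a dominant rational map from $X$ to a smooth projective curve, with irreducible general fiber. Its members are the closures of the fibers. Either the pencil is a morphism and its members have self-intersection zero, or it has a base point. In the second case it is a linear pencil without fixed components, and its members have positive self-intersection.

\subsection{The contact curve}

\begin{Proposition}\label{contact}
Assume that $\tau_\theta$ is neither injective nor surjective for general $\theta$. Then for general $\theta$ there is a reduced curve $C=\{c=0\}$, containing $x_1,\dots,x_k$ as smooth points, with the following properties. The functionals
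\[
\ell_i\colon\ W=H^0(F(-C))\to \mathbb C,\qquad \ell_i(w)=\lambda_i(w(x_i)),\qquad 1\leq i\leq k,
\]
are linearly independent, and
\begin{equation}\label{UW}
U_\theta=c\cdot W_0,\qquad \text{where}\quad W_0=\bigcap_i\ker \ell_i .
\end{equation}
Thus $h^0(F(-C))=\dim U_\theta+k\geq k+1$. Moreover, one of the following holds:
\begin{itemize}\itemsep=0pt
\item[{\rm (I)}] $k\geq 2$, the curve $C$ is irreducible, and $h^0(\OO(C))=k+1$;
\item[{\rm (II)}] $C=C_1+\dots+C_k$, where $C_i$ is the member through $x_i$ of a pencil which does not depend on $\theta$.
\end{itemize}
\end{Proposition}

\begin{proof}
We work on a dense open subset $\Theta^\circ\subset\Theta$, invariant under the symmetric group, which we shrink as needed. Since $\Theta$ is irreducible, a constructible condition which holds on a dense subset holds for general $\theta$, and so do all conditions obtained from it by permuting the indices.

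\smallskip\noindent
\emph{Step 1: construction of $C$.} We may assume that $\Phi$ maps $\Theta^\circ$ smoothly to the smooth locus of $\Sigma$. Let $B$ be the connected component through $\theta$ of the fiber of $\Phi|_{\Theta^\circ}$. It is smooth, with tangent space $\ker d\Phi_\theta$. By Lemma \ref{terracini}, $U_\theta$ is the annihilator of $T_{\Phi(\theta)}\Sigma$, so it is constant along $B$. Let $N_\theta\subsetneq X$ be the common zero set of the sections in $U_\theta\neq 0$, with the reduced structure. It contains $Z$ and is also constant along $B$.

As $\tau_\theta$ is not surjective, $\ker d\Phi_\theta$ has nonzero image in $T_{x_i}X$ for some $i$, hence for all $i$ by symmetry. So the $i$-th point moves along $B$, while remaining in $N_\theta$. At a general point of $B$ it is therefore a smooth point of $N_\theta$, lying on a component of dimension one. This condition is constructible and holds on a dense subset of every $B$, so we may assume that it holds on all of $\Theta^\circ$.

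Let $C_i$ be the unique component of $N_\theta$ through $x_i$. By the above,
\begin{equation}\label{tangent}
\text{the image of $\ker d\Phi_\theta$ in $T_{x_i}X$ is the line $T_{x_i}C_i$.}
\end{equation}
We may assume that the curves $C_i$ form flat families over $\Theta^\circ$. By symmetry, they are either all equal or pairwise distinct. Let $C$ be their reduced union. It is smooth at each $x_i$. Every section in $U_\theta$ has the form $cw$ with $w\in W$, and
\begin{equation}\label{taucw}
\tau_\theta(cw)=\big(\ell_i(w)\,dc_{x_i}\big)_i,\qquad dc_{x_i}\neq 0 .
\end{equation}
This proves \eqref{UW}.

\smallskip\noindent
\emph{Step 2: $C_1$ moves in a pencil $\mathcal P_1$ which depends only on $y_2,\dots,y_k$.} Fix these general points, and set
\[
V'=\{s\in V:\ s(x_j)=0,\ \lambda_j(ds_{x_j})=0\ \text{ for } j\geq 2\}.
\]
Let $x_1$ be general. For $\lambda\in F_{x_1}^\vee$, consider the map
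\[
\tau'_\lambda\colon\ V'(-x_1)\to \Omega_{x_1},\qquad s\mapsto \lambda(ds_{x_1}).
\]
For general $\lambda=\lambda_1$, its kernel is $U_\theta$. Its image is $\Omega_{x_1}\cap\operatorname{im}\tau_\theta$, which is the conormal line of $C_1$ by Lemma \ref{terracini} and \eqref{tangent}. So the maps $\tau'_\lambda$ form a linear space of maps of rank at most one. The nonzero elements of such a space have a common image or a common kernel, because the sum of two rank one maps with different images and different kernels has rank two. If they have a common kernel, then $U_\theta$, and hence $C_1$, does not depend on the general $\lambda_1$. So they have a common image in either case.

A nonzero tangent vector annihilated by this common image lies in the kernel of $d\gamma_{V'}$, by \eqref{dgamma}. On the other hand, $\gamma_{V'}$ is not constant, since $V'(-x_1)\supset U_\theta\neq 0$. Thus the image of $\gamma_{V'}$ is a curve, and Stein factorization gives a pencil $\mathcal P_1$. The sections in $V'(-x_1)$, and in particular those in $U_\theta$, vanish on the member of $\mathcal P_1$ through $x_1$. This member is therefore $C_1$, and
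\begin{equation}\label{pointcurve}
V'(-x_1)=V'(-C_1).
\end{equation}
In the same way, $C_i$ moves in a pencil $\mathcal P_i$ which does not depend on $y_i$.

\smallskip\noindent
\emph{Step 3: $h^0(\OO(C))\leq k+1$.} Choose $w\in W_0$ general, so that its vanishing order along each $C_i$ is minimal among the elements of $W_0$. Let $c'\in H^0(\OO(C))$ vanish on $Z$. Then $c'w$ vanishes on $Z$, and $\tau_\theta(c'w)=(\ell_i(w)\,dc'_{x_i})_i=0$. By \eqref{UW}, we have $c'w=cw'$ for some $w'\in W_0$. Comparing orders along the $C_i$ shows that $c'$ vanishes on $C$. Hence $h^0(\OO(C)\otimes I_Z)=1$, which gives the bound.

\smallskip\noindent
\emph{Step 4: the case $k\geq 2$ and $C_1=\dots=C_k$.} The general member of $\mathcal P_1$ passes through $x_2$, so $\mathcal P_1$ is a linear pencil. The class of $\OO(C)$ in $\Pic(X)$ is therefore independent of $y_1$. By symmetry it is independent of each $y_i$, hence constant. This fixed linear system has a member through $k$ general points, so $h^0(\OO(C))\geq k+1$, and (I) follows from Step 3.

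The space $W$ is now independent of $\theta$. A general pair $(x,\lambda)$ imposes a nontrivial condition $\lambda(w(x))=0$ on any given nonzero subspace of $W$. Since $W_0\neq 0$, the $\ell_i$ are independent.

\smallskip\noindent
\emph{Step 5: the case when the $C_i$ are pairwise distinct.} For $k=1$, statement (II) is Step 2. Let $k\geq 2$. As $\theta$ and $i$ vary, all the curves $C_i$ are numerically equivalent. Suppose that $C_1^2=0$, and fix one of the pencils $\mathcal P_1$. It is a morphism, and it contracts every $C_i$, for every $\theta\in\Theta^\circ$. This gives (II).

Suppose that $C_1^2>0$. Then each $\mathcal P_i$ is given by a two-dimensional space $L_i\subset H^0(\OO(C_i))$. If $\mathcal P_1\neq \mathcal P_2$, the space of products $L_1L_2$ has dimension $4$. Indeed, a relation would express the ratio of a basis of $L_1$ as a ratio of two elements of $L_2$. Multiplying a nonzero finite-dimensional space of sections by a further $L_i$ strictly increases its dimension, since multiplication by a nonconstant rational function has no eigenvector. Thus $h^0(\OO(C))\geq k+2$, contradicting Step 3. So all the $\mathcal P_i$ coincide. This common pencil is independent of each $y_i$, and (II) holds.

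It remains to prove that the $\ell_i$ are independent in case (II). If not, we may assume by symmetry that $\ell_1$ is a combination of $\ell_2,\dots,\ell_k$ for general $\theta$. The space
\[
V''=V'(-C_2-\dots-C_k)
\]
depends only on $y_2,\dots,y_k$. By \eqref{pointcurve} and \eqref{taucw}, every $s\in V''(-x_1)$ has the form $cw$ with $\ell_j(w)=0$ for $j\geq 2$. Then $\ell_1(w)=0$, that is, $\lambda_1(ds_{x_1})=0$. As $(x_1,\lambda_1)$ is general, \eqref{dgamma} shows that $\gamma_{V''}$ is constant. Hence $V''(-x_1)=0$. This is impossible, because $V''(-x_1)$ contains $U_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Take $\theta$ general, so that $\codim\Sigma=\dim U_\theta$. Clearly $\dim U_\theta\geq 0$, with equality if $\tau_\theta$ is injective. Also $\dim U_\theta\geq h^0(F\otimes I_Z)-2k$, with equality if $\tau_\theta$ is surjective. For any divisor $C=\{c=0\}$ containing $Z$, the space $U_\theta$ contains every $cw$ with $w\in H^0(F(-C))$ and $\lambda_i(w(x_i))=0$ for all $i$. So $\dim U_\theta\geq h^0(F(-C))-k$. If $\tau_\theta$ is neither injective nor surjective, equality holds for the curve of Proposition \ref{contact}.
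\end{proof}

\section{Arbitrary surfaces}\label{secmain}

In this section we prove the following statement, from which Theorem \ref{main} follows easily.

\begin{Theorem}\label{dichotomy}
Assume that $F^{[k]}$ is nef but not big. Then at least one of the following holds:
\begin{itemize}\itemsep=0pt
\item[$(i)$] $\Sigma=V^\vee$ and $h^0(F)<(r+2)k$;
\item[$(ii)$] $(X,F,k)$ is exceptional;
\item[$(iii)$] $k=1$ and $c_1(F)^2=0$.
\end{itemize}
\end{Theorem}

For an irreducible subvariety $T\subset X^{[k]}$, we write $P_T$ for its preimage in $P$. When $\xi$ is nef, we say that it is big on an irreducible subvariety $Q\subset P$ if $\xi^{\dim Q}\cdot Q>0$. For $Q=P$ this agrees with the usual notion \cite[Theorem 2.2.16]{L}. For $Q=P_T$, the intersection number is $\int_T c\big((F^{[k]})^\vee\big)^{-1}$.

A point $\theta\in\Theta$ with $(\lambda_1,\dots,\lambda_k)\neq 0$ determines a point of $P$, and the resulting map to $P$ is smooth. Every $s\in V$ induces a section of $\xi$, whose pullback under this map is the function $f_s$.

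\subsection{Two consequences of nefness}

\begin{Lemma}\label{chain}
Let $\xi$ be a nef line bundle on an irreducible projective variety $Y$, and let $m\geq 1$. Let $Q$ be an irreducible component of the common zero set of a collection of sections of $\xi^{\otimes m}$. If $\xi$ is big on $Q$, then it is big on $Y$.
\end{Lemma}

\begin{proof}
We use induction on the codimension of $Q$. If $Q\neq Y$, one of the sections is nonzero. Write its divisor as $\sum a_jY_j$, with $a_j>0$ and $Q\subset Y_1$. Then $Q$ is also a component of the common zero set in $Y_1$, so $\xi$ is big on $Y_1$. Setting $n=\dim Y$, nefness gives
\[
m\,\xi^n=\sum_j a_j\,\xi^{n-1}\cdot Y_j\geq \xi^{n-1}\cdot Y_1>0. \qedhere
\]
\end{proof}

\begin{Lemma}\label{degree}
Assume that $F^{[k]}$ is nef. Let $\nu\colon \widetilde D\to X$ be the normalization of an irreducible curve $D\subset X$. Then every quotient bundle $Q$ of $\nu^\star F$ satisfies $\deg Q\geq (k-1)\rk Q$. In particular,
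\[
c_1(F).D\geq r(k-1).
\]
\end{Lemma}

\begin{proof}
Choose distinct smooth points $z_1,\dots,z_{k-1}$ of $D$. The reduced union of the graph of $\nu$ and the sections $\widetilde D\times\{z_j\}$ is flat over $\widetilde D$, so it defines a morphism $g\colon \widetilde D\to X^{[k]}$. The graph meets each section in one reduced point, which gives an exact sequence
\[
0\to \nu^\star F(-z_1-\dots-z_{k-1})\to g^\star F^{[k]}\to \bigoplus_j F_{z_j}\otimes\OO_{\widetilde D}\to 0.
\]
Pushing out along $\nu^\star F\to Q$, we obtain a quotient bundle of $g^\star F^{[k]}$ of degree $\deg Q-(k-1)\rk Q$. This degree is nonnegative by nefness.
\end{proof}

\subsection{Reduction to the contact curve}

From here until the end of Section \ref{secmin}, we assume that $F^{[k]}$ is nef but not big. Let $\theta$ be general, and let $p\in P$ be the corresponding point.

The sections in $V(-Z)$ vanish on the fiber $P_Z$, which has codimension $2k$. If $\tau_\theta$ were surjective, their differentials at $p$ would span a space of dimension $2k$, so $P_Z$ would be a component of their common zero set. As $\xi$ is ample on $P_Z$, Lemma \ref{chain} would make $\xi$ big. Hence $\tau_\theta$ is not surjective.

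If $\tau_\theta$ is injective, then $\Sigma=V^\vee$ by Lemma \ref{terracini}, and
\[
h^0(F)\leq \dim V(-Z)+rk<2k+rk.
\]
This is case $(i)$ of Theorem \ref{dichotomy}. We may therefore assume that Proposition \ref{contact} applies, and we keep its notation. In case (I) we put $C_i=C$ for all $i$.

Let $T\subset X^{[k]}$ be the closure of the set of reduced subschemes $\{z_1,\dots,z_k\}$ with $z_i\in C_i$. Then $P_T$ is irreducible of codimension $k$, and it contains $p$. The sections $cw$, for $w\in W$, vanish on $P_T$. By \eqref{taucw} and the independence of the $\ell_i$, their differentials at $p$ span a space of dimension $k$. So $P_T$ is a component of their common zero set, and Lemma \ref{chain} shows that
\begin{equation}\label{notbig}
\xi\ \text{is not big on}\ P_T.
\end{equation}

\subsection{Pencils}

\begin{Lemma}\label{pencil}
In case {\rm (II)}, we have $k=1$ and $c_1(F)^2=0$.
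\end{Lemma}

\begin{proof}
Suppose first that $C_1^2=0$. The $C_i$ are then disjoint smooth fibers of a morphism, $T=C_1\times\dots\times C_k$, and $F^{[k]}|_T$ is the sum of the pullbacks of the bundles $F|_{C_i}$. Therefore
\[
\xi^{\dim P_T}\cdot P_T=\big(c_1(F).C_1\big)^k .
\]
By \eqref{notbig}, we have $c_1(F).C_1=0$. Lemma \ref{degree} now gives $k=1$. Since $c_1(F)$ is nef, the Hodge index theorem gives $c_1(F)^2=0$.

We show that $C_1^2>0$ is impossible. Let $\widetilde C_i$ be the normalization of $C_i$. Choose a smooth projective variety $\widetilde T$ with birational morphisms to $\prod_i\widetilde C_i$ and to $T$ which resolve the natural birational map between them. Let $g\colon\widetilde T\to X^{[k]}$ and $q_i\colon \widetilde T\to \widetilde C_i\to X$ be the induced maps. The pullback $\mathcal Z\subset \widetilde T\times X$ of the universal subscheme is finite and flat over $\widetilde T$, and generically reduced. It is therefore the reduced union of the graphs $G_i$ of the maps $q_i$.

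The equation of $C-C_i$ vanishes on $G_j$ for all $j\neq i$, so on $\mathcal Z$ it annihilates the ideal of $G_i$. Multiplication by this equation thus defines a map $F(C_i-C)|_{G_i}\to F|_{\mathcal Z}$. Pushing forward to $\widetilde T$, we obtain
\[
q_i^\star F(C_i-C)\to g^\star F^{[k]},
\]
which is injective at the generic point. Choose $w\in W$ with $\ell_i(w)\neq 0$ for all $i$. Viewed as a map $\OO(C_i)\to F(C_i-C)$, the section $w$ is nonzero along $C_i$. By composition, we get nonzero maps
\[
q_i^\star\OO(C_i)\to g^\star F^{[k]},\qquad 1\leq i\leq k.
\]
Set $N=\sum_i q_i^\star C_i$. The product of these $k$ maps shows that $k\xi-N$ is effective on $\PP(g^\star F^{[k]})$. Since $C_i^2>0$, the class $N$ is the pullback of an ample class on $\prod_i\widetilde C_i$. Both $\xi$ and $N$ are nef, so we may replace $k\xi$ by $N$ one factor at a time:
\[
k^k\,\xi^{rk-1+k}\geq \xi^{rk-1}\cdot N^k=\int_{\widetilde T}N^k>0 .
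\]
This contradicts \eqref{notbig}.
\end{proof}

\subsection{Irreducible curves}

We turn to case (I), so that $k\geq 2$. Let $A=\OO(C)$, and let $S\subset H^0(A|_C)$ be the image of $H^0(A)$. It has dimension $k$.

\begin{Lemma}\label{small}
In case {\rm (I)}, we have $C^2\leq k-1$.
\end{Lemma}

\begin{proof}
Suppose that $C^2\geq k$. We construct a chain $P_T\supset P_D\supset P_{Z_0}$ and apply Lemma \ref{chain} to each inclusion.

Choose $c_1,\dots,c_k\in H^0(A)$ restricting to a basis of $S$, and $w_1,\dots,w_k\in W$ with $\det(\ell_i(w_b))\neq 0$. The products $c_aw_b\in V$ form a $k\times k$ matrix $M$ of sections of $\xi$. At the point of $P$ given by distinct points $z_i$ and covectors $\mu_i\in F_{z_i}^\vee$, it factors as
\begin{equation}\label{factor}
M=\big(c_a(z_i)\big)_{a,i}\cdot\big(\mu_i(w_b(z_i))\big)_{i,b}.
\end{equation}
Both factors are invertible when the $z_i\in C$ and the $\mu_i$ are general. So $\det M$ is a nonzero section of $\xi^{\otimes k}$ on $P_T$.

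Let $z_1,\dots,z_{k-1}\in C$ be general. Up to scalars, there is a unique nonzero element of $S$ vanishing at these points. It is a general element of $S$, so by Bertini's theorem its zeros at $z_1,\dots,z_{k-1}$ are simple. As its degree is $C^2\geq k$, it has a further zero $z_k$, distinct from these. Hence, in the space of $k$-tuples of distinct points of $C$, the hypersurface $\det(c_a(z_i))=0$ has a component which dominates the product of the first $k-1$ factors. Let $D\subset T$ be the closure of the image of this component. It is irreducible of dimension $k-1$, and by \eqref{factor},
\begin{equation}\label{link1}
P_D\ \text{is a component of the zero set of $\det M$ in $P_T$.}
\end{equation}

Let $Z_0=\{z_1,\dots,z_k\}$ be a general point of $D$, so that $z_1,\dots,z_{k-1}$ are general in $C$. Choose $c'\neq 0$ in the span of $c_1,\dots,c_k$ vanishing on $Z_0$. Let $p_0\in P_{Z_0}$ be given by general $\mu_1,\dots,\mu_{k-1}$ and by $\mu_k=0$. By \eqref{factor}, the matrix $M$ has rank $k-1$ at $p_0$.

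Consider a point $p'\in P_D$ near $p_0$, lying over $Z'\in D$. The left kernel of $M(p')$, viewed as a subspace of $S$, has dimension at most one. It contains the elements of $S$ vanishing on $Z'$, and these form a nonzero space because $Z'\in D$. So the two spaces coincide. Now suppose that $c'w_1,\dots,c'w_k$ all vanish at $p'$. Then $c'$ lies in the left kernel, so it vanishes on $Z'$. Since $c'$ has finitely many zeros on $C$ and $Z'$ is near $Z_0$, it follows that $Z'=Z_0$. Conversely, the sections $c'w_b$ vanish on $P_{Z_0}$. Therefore
\begin{equation}\label{link2}
P_{Z_0}\ \text{is a component of the common zero set of $c'w_1,\dots,c'w_k$ in $P_D$.}
\end{equation}
The bundle $\xi$ is ample on $P_{Z_0}$. By \eqref{link2}, \eqref{link1} and Lemma \ref{chain}, it is big on $P_D$ and then on $P_T$. This contradicts \eqref{notbig}.
\end{proof}

\subsection{Surfaces of minimal degree}\label{secmin}

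\begin{Lemma}\label{list}
In case {\rm (I)}, the triple $(X,F,k)$ is exceptional.
\end{Lemma}

\begin{proof}
By Lemma \ref{small}, the space $S$ pulls back to a $k$-dimensional space of sections of a line bundle of degree at most $k-1$ on the normalization of $C$. So the normalization is $\PP^1$, the degree is $k-1$, and the pullback of $S$ is complete and very ample. It follows that
\[
C\cong\PP^1,\qquad C^2=k-1,
\]
and that $|A|$ has no base points. The morphism $\psi\colon X\to\PP^k$ defined by $|A|$ is then birational onto a nondegenerate surface $X'$ of the minimal degree $k-1$. By del Pezzo's classification \cite{EH}, $X'$ is the plane, the Veronese surface in $\PP^5$, or a rational normal scroll, possibly a cone. In particular $X'$ is normal, and it contains a line unless it is the Veronese surface.

By Lemma \ref{degree}, we have $F|_C=\bigoplus_j\OO_{\PP^1}(a_j)$ with $a_j\geq k-1$. On $T=C^{(k)}=\PP^k$, the universal divisor in $\PP^k\times\PP^1$ has bidegree $(1,k)$, which gives resolutions
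\[
0\to \OO(-1)^{\oplus(a_j-k+1)}\to\OO^{\oplus (a_j+1)}\to \OO_{\PP^1}(a_j)^{[k]}\to 0 .
\]
Hence $\xi^{\dim P_T}\cdot P_T=\binom{e}{k}$, where $e=\sum_j(a_j-k+1)\geq 0$. By \eqref{notbig} we have $e\leq k-1$, that is,
\begin{equation}\label{degbound}
c_1(F).A\leq (r+1)(k-1).
\end{equation}

\smallskip\noindent
\emph{Rank one.} By \eqref{degbound}, the bundle $F\otimes A^{-1}$ has degree at most $k-1$ on $C$. It has at least $k+1$ sections, so one of them vanishes on $C$. Thus $F=A^{\otimes 2}(R)$ with $R\geq 0$, and \eqref{degbound} forces $R.A=0$. If $R\neq 0$, the Hodge index theorem gives $F.R=R^2<0$, contrary to Lemma \ref{degree}. So $F=A^{\otimes 2}$.

Lemma \ref{degree} now says that $2A.D\geq k-1>0$ for every irreducible curve $D$. Hence $\psi$ is finite, and so it is an isomorphism onto $X'$. If $X'$ contains a line, then $k\leq 3$, and $X'$ is the plane or a smooth quadric. Otherwise $X'$ is the Veronese surface. We obtain the triples
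\[
(\PP^2,\OO(2),2),\qquad (\PP^1\times\PP^1,\OO(2,2),3),\qquad (\PP^2,\OO(4),5).
\]

\smallskip\noindent
\emph{Higher rank.} Let $r\geq 2$. Every irreducible curve has degree at least $r(k-1)$ with respect to $c_1(F)$, and $2r>r+1$. So \eqref{degbound} shows that all members of $|A|$ are integral. Then $\psi$ contracts no curve, and $X\cong X'$. The Veronese surface and the scrolls of degree at least two have non-integral hyperplane sections. Therefore $X=\PP^2$, $A=\OO(1)$ and $k=2$.

Put $G=F(-1)$. By Lemma \ref{degree} and \eqref{degbound}, $G$ splits on every line as a sum of line bundles of nonnegative degree, and $c_1(G)\in\{0,1\}$. The classification of such bundles is classical (compare \cite{PSW}), and we recall the argument. Restriction to lines shows that multiplication by any nonzero linear form
\[
H^1(G(-2))\to H^1(G(-1))
\]
is surjective, with kernel of dimension at most one. If the target were nonzero, the non-surjective maps would have codimension at most two among all linear maps, and some nonzero linear form would give one. Hence $H^1(G(-1))=0$. Also $H^2(G(-2))=H^0(G^\vee(-1))^\vee=0$, because $G^\vee(-1)$ has no sections on lines. Thus $G$ is $0$-regular, hence globally generated.

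If $c_1(G)=0$, then $G$ is trivial, and $r=h^0(F(-C))\geq 3$. If $c_1(G)=1$, then $r-1$ general sections give an exact sequence
\[
0\to\OO^{\oplus(r-1)}\to G\to I_\eta(1)\to 0,
\]
with $\eta$ finite. Since $I_\eta(1)$ is globally generated, $\eta$ is empty or a reduced point. In the first case $G=\OO(1)\oplus\OO^{\oplus(r-1)}$. In the second case $h^0(G)=r+1$, so $G$ is the cokernel of a nowhere vanishing map $\OO(-1)\to\OO^{\oplus(r+1)}$. This means that $G=T_{\PP^2}(-1)\oplus\OO^{\oplus(r-2)}$. All these triples are exceptional.
\end{proof}

Lemmas \ref{pencil} and \ref{list} complete the proof of Theorem \ref{dichotomy}.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part $(i)$ is immediate from Theorem \ref{dichotomy}. If $F$ is $(k-1)$-very ample, then $V$ generates $\xi$ and defines a morphism from $P$ onto the projectivization of $\Sigma$. So the Iitaka dimension of $\xi$ is $\dim\Sigma-1$. If $\xi$ is big, then $(r+2)k=\dim\Sigma\leq h^0(F)$. If it is not, Theorem \ref{dichotomy} gives $\dim\Sigma=h^0(F)<(r+2)k$. This proves $(ii)$.

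Now let $(X,F,k)$ be exceptional. The bundles $\OO_{\PP^2}(d)$ and $\OO_{\PP^1\times\PP^1}(d,d)$ are $d$-very ample, and this property passes to direct sums and quotients. So $F$ is $(k-1)$-very ample. Through $k$ general points there is a smooth rational curve $C$: a line if $k=2$, a curve of bidegree $(1,1)$ if $k=3$, and a conic if $k=5$. In each case $h^0(F|_C)\leq (r+1)k-1$. Theorem \ref{formula} gives
\[
\dim\Sigma\leq h^0(F)-h^0(F(-C))+k\leq (r+2)k-1,
\]
so $F^{[k]}$ is not big.
\end{proof}

\begin{Remark}
The table cannot be shortened. For each entry we have $h^0(F(-C))\geq k+1$, so $\Sigma\neq V^\vee$ and the formula for the Iitaka dimension in Theorem \ref{main}$(ii)$ fails. Every entry except $\OO(1)^{\oplus 3}$ also satisfies $h^0(F)\geq (r+2)k$.
\end{Remark}

For $k=1$ we obtain the following criterion. For globally generated bundles, compare the work of Bini and Flamini \cite{BF}.

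\begin{Corollary}\label{kone}
A nef vector bundle $F$ on $X$ with $h^0(F)\geq r+2$ is big if and only if $c_1(F)^2>0$.
\end{Corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{dichotomy}. Conversely, if $F$ is big and nef, then $c_1(F)^2-c_2(F)>0$, while $c_2(F)\geq 0$ by \cite[Theorem 8.2.1]{L}.
\end{proof}

\section{$K$-trivial surfaces}\label{secktriv}

The next theorem contains Theorems 2.1, 3.1 and 3.6 of \cite{O}, as well as Conjecture 3.7 there.

\begin{Theorem}\label{ktriv}
Let $X$ be a $K3$, abelian, bielliptic or Enriques surface. Assume that $F^{[k]}$ is nef and that
\[
\chi(F)\geq (r+2)k.
\]
If $k=1$, assume also that $\delta\geq 0$. Then $F^{[k]}$ is big.
\end{Theorem}

\begin{proof}
Let $k\geq 2$. A nonzero map $F\to K_X$ would restrict, on a general very ample curve, to a surjection from $F$ onto a line bundle of degree at most zero. This is excluded by Lemma \ref{degree}. By Serre duality $h^2(F)=0$, so $h^0(F)\geq\chi(F)$, and Theorem \ref{main} applies.

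For $k=1$, the Riemann--Roch theorem gives
\[
c_1(F)^2-c_2(F)=\delta+(r+1)\Big(\chi(F)-\frac{r+1}{2}\chi(\OO_X)\Big).
\]
This is positive, since $\chi(\OO_X)\leq 2$.
\end{proof}

\begin{Example}
Let $X$ be a $K3$ surface with $\Pic(X)=\mathbb Z\langle H\rangle$, where $H$ is ample and $H^2=2g-2$. Assume that $k\geq 2$ and $g\geq 2k-1$, so that $H$ is $(k-1)$-very ample \cite[Section 5]{BBF}. By Theorem \ref{main},
\[
\big(H^{\oplus r}\big)^{[k]}\ \text{is big and nef}\iff r(g+1)\geq (r+2)k .
\]
For $r=1$, this shows that the bound $g\geq 3k-1$ of \cite[Corollary 2.4]{O} is optimal. For $r\geq 2$ the inequality always holds. Here $\delta=1-r^2<0$, so the criterion of \cite{O} does not apply.
\end{Example}

\begin{Remark}\label{negative}
Oprea's conjecture does not reduce to a numerical inequality. On an Enriques surface, it is shown in the proof of \cite[Theorem 3.6]{O} that
\begin{equation}\label{enriques}
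\int_{X^{[k]}}s_{2k}\big(F^{[k]}\big)=\operatorname{Coeff}_{u^k}\,(1-(1+r)u)^{-\chi(F)+(r+2)k-1}(1+u)^{\delta}\big(1+(1+r)^2u\big)^{1/2}.
\end{equation}
Take $k$ divisible by $4$, $r$ odd, $\delta=0$ and $\chi(F)=\big(\frac{5r}{4}+2\big)k$. Substitute $u=t/(1+r)^2$. As $r\to\infty$, the right-hand side divided by $(1+r)^{2k}$ tends to
\[
\operatorname{Coeff}_{t^k}\ e^{kt/4}\sqrt{1+t}.
\]
We compute this by Cauchy's formula on the disc $|t|\leq 4$ slit along $[-4,-1]$. The circle contributes at most $\sqrt5\,(e/4)^k$ in absolute value. The slit contributes
\[
\frac{(-1)^{k-1}}{\pi}\int_1^4 e^{-kx/4}\,x^{-k-1}\sqrt{x-1}\,dx .
\]
The $k$-th root of the integral tends to $e^{-1/4}$, which exceeds $e/4$. So the right-hand side of \eqref{enriques} is negative when $k$ is large and $r$ is large compared to $k$. Such invariants satisfy the inequalities of the conjecture, but they are never those of a bundle with $F^{[k]}$ nef.
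\end{Remark}

\section{Other geometries}\label{secother}

On a surface other than $\PP^2$ and $\PP^1\times\PP^1$, Theorem \ref{main} has no exceptions. In particular, $h^0(F)$ may be replaced by $\chi(F)$ in part $(i)$ whenever $h^2(F)=0$. For $k\geq 2$, this strengthens \cite[Theorem 4.4]{O}.

\begin{Corollary}\label{gentype}
Let $X$ be a minimal surface of general type, let $k\geq 2$, and let $L$ be a line bundle such that $L^{[k]}$ is nef. If $\chi(L)\geq 3k$ and $L.K_X>K_X^2$, then $L^{[k]}$ is big.
\end{Corollary}

\begin{proof}
The class $K_X$ is nef and $(K_X-L).K_X<0$. Hence $h^2(L)=h^0(K_X-L)=0$, and $h^0(L)\geq 3k$.
\end{proof}

We close with two examples which show that the hypotheses of Theorem \ref{main} are needed.

\begin{Example}\label{notnef}
Let $X$ be an elliptic $K3$ surface with fiber $E$, and let $L=\OO(mE)$ with $m\geq 1$. Then $h^0(L)=m+1$ is as large as we wish. However, $L^{[k]}$ is trivial on the products $E_1\times\dots\times E_k$ of distinct smooth fibers, and these cover a dense subset of $X^{[k]}$. So $L^{[k]}$ is never big, and nefness cannot be dropped from part $(i)$.
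\end{Example}

\begin{Example}
Let $B$ be a smooth plane quintic, $X=B\times B$, and $L_0=\OO_B(1)\boxtimes\OO_B(1)$. The bundle $L_0$ is very ample with nine sections, so $L_0^{[2]}$ is big and nef. Let $L=L_0\otimes\eta$, with $\eta\in\Pic^0(X)$ very general. Nefness persists for the very general member of a family \cite[Proposition 1.4.14]{L}, and the Segre integral is unchanged. So $L^{[2]}$ is big and nef. Yet $h^0(L)=0$, because a general line bundle of degree $5$ on a curve of genus $6$ has no sections. Thus nefness of $F^{[k]}$ is strictly weaker than $(k-1)$-very ampleness, and it is not enough for the equivalence in part $(ii)$.
\end{Example}

\end{document}
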